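\documentclass[11pt]{article}

\usepackage{latexsym,amsfonts,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\mcp}{\mathbb{P}}
\newcommand{\mce}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cont}{\mathcal{H}^d_\infty}
\newcommand{\bsup}{\overline{\beta}}
\newcommand{\binf}{\underline{\beta}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Hausdorff dimension of general interval fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basdevant computed the Hausdorff dimension of the complement of a conservative interval fragmentation with positive index of self-similarity, under three further hypotheses on the dislocation measure. We determine this dimension, almost surely and at all times simultaneously, for every conservative dislocation measure and every index $\alpha\ge0$. We deduce that her formula holds for $\alpha=0$ without two of the three hypotheses, and that neither of these two can be dropped for $\alpha>0$. We replace one of them by a necessary and sufficient condition, and we find the exact range of the dimension in the absence of the other.
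\end{abstract}

\bigskip
\noindent{\bf A.M.S. Classification.} 60 J 25, 60 J 80, 28 A 78.

\section{Introduction}

An interval fragmentation is a decreasing family $(U(t),t\ge0)$ of random open subsets of $]0,1[$ whose components break independently of one another. In the self-similar model of Bertoin \cite{Bertoin02}, a component of length $x$ breaks at rate $x^\alpha\nu$, where $\nu$ is the dislocation measure. Suppose that $\alpha\ge0$, that there is no erosion and that dislocations preserve length. Then $K(t)=[0,1]\setminus U(t)$ has zero Lebesgue measure, and one may ask for its Hausdorff dimension.

Basdevant \cite{Basdevant} answered this question for $\alpha>0$, using Bertoin's estimates on small fragments \cite{Bertoin04}. She assumed that the number of pieces in a dislocation is bounded, that the rate of production of pieces larger than $\eps$ varies regularly with index $-\beta$, and that one side of the largest piece dominates the other at all small scales. The dimension is then $\beta$. We know of no later improvement of this theorem. The dimensions computed by Berestycki \cite{Berestycki} and Krell \cite{Krell} concern other sets, defined by the decay of the fragments at large times.

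Our purpose is to remove these three assumptions and to allow $\alpha=0$. A new set then has to be measured, made of the points which fall outside the largest piece infinitely often before time $t$. Theorem \ref{main} gives $\dim K(t)$, for all $t$ simultaneously, in terms of a function defined from $(\nu,\alpha)$ by a deterministic recursion. The dimension may be random. Its essential supremum $D$ does not depend on $t$, and it is the almost sure value when the number of pieces is bounded, or when $\alpha=0$ and $\nu$ is infinite.

The formula has explicit consequences. Let us keep only the assumption of regular variation, with $0<\beta<1$. If $\alpha=0$, then $D=\beta$. If $\alpha>0$, the possible values of $D$ fill exactly the interval
$$\Big[\max\Big(0,\,1-\big(\sqrt\alpha+\sqrt{1-\beta}\big)^2\Big),\ \beta\Big].$$
When the number of pieces is bounded, we give a necessary and sufficient condition for $D=\beta$. It can fail: a suitable ordering of the fragments of the Aldous--Pitman fragmentation gives dimension $1/4$ instead of $1/2$.

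We take from \cite{Basdevant} the comparison of an endpoint of the largest fragment with a subordinator. The genealogy obtained by following the largest piece is familiar from growth-fragmentations \cite{Bertoin17}. The use of cuts, flows and capacities for random recursive sets and trees goes back to Falconer \cite{Falconer} and Lyons \cite{Lyons}; see Durand \cite{Durand} for inhomogeneous constructions. In our setting an individual may have infinitely many children, which are not separated from each other, and its reproduction rate depends on its size.

Section \ref{sec2} sets up the genealogy and Section \ref{sec3} contains the general formula. We apply it to positive indices in Section \ref{sec4} and to the homogeneous case in Section \ref{sec5}.

\section{Interval fragmentations and their genealogy}\label{sec2}

\subsection{Dislocation measures}

For an open set $O\subset\,]0,1[$, let $s_1\ge s_2\ge\dots$ be the lengths of its components. Throughout the paper, $\alpha\ge0$ and $\nu$ is a nonzero measure on the open subsets of $]0,1[$ such that
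$$\nu(s_1=1)=0,\qquad M:=\int(1-s_1)\,d\nu<\infty,\qquad \nu\Big(\sum_is_i<1\Big)=0.$$
The last condition says that $\nu$ is conservative; it is hypothesis (H1) of \cite{Basdevant}. We write $\dim$ for Hausdorff dimension.

Let $]\ell_-,1-\ell_+[$ be the largest component of $O$, the leftmost one in case of a tie. The \emph{sides} of $O$ are $S_-=[0,\ell_-]$ and $S_+=[1-\ell_+,1]$. For $\sigma\in\{-,+\}$ and $0<\eps\le1$, set
$$\varphi_\sigma(\eps)=\int\min(1,\ell_\sigma/\eps)\,d\nu,\qquad h(\eps)=\int\#\{i\ge2: s_i\ge\eps\}\,d\nu,$$
$$\beta_\sigma=\liminf_{\eps\to0}\frac{\log(1+\varphi_\sigma(\eps))}{\log(1/\eps)}.$$
Let $\binf$ and $\bsup$ be the lower and upper limits of $\log(1+h(\eps))/\log(1/\eps)$ as $\eps\to0$. If $M_p=\int\sum_{i\ge2}s_i^p\,d\nu=p\int_0^1\eps^{p-1}h(\eps)\,d\eps$, then $M_1=M$ and
$$\bsup=\inf\{p\in\,]0,1]:M_p<\infty\}.$$

Theorem 5.3 of \cite{Basdevant} states that a.s. $\dim K(t)=\beta$ for all $t>0$, provided that $\alpha>0$ and that the following hold.
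\begin{itemize}
\item[(H2)] For some $k$, $\nu(s_k>0)=0$.
\item[(H3)] The function $h(\eps)-\nu(s_1<\eps)$ varies regularly at $0$ with index $-\beta$.
\item[(H4)] As $\eps\to0$, the ratio $\nu(\ell_-\ge\eps)/\nu(\ell_+\ge\eps)$ stays away from $0$, or stays away from $\infty$.
\end{itemize}
Note that (H3) implies $\binf=\bsup=\beta$. We assume none of these three hypotheses unless we say so.

\subsection{Construction along the largest piece}

Let $(r,O_r)$ be the atoms of a Poisson measure with intensity $dr\otimes\nu$, and put
$$\xi_r=\prod_{z\le r}s_1(O_z),\qquad G_r=\sum_{z\le r}\xi_{z-}\,\ell_-(O_z),\qquad b(r)=\int_0^r\xi_z^{-\alpha}dz.$$
Then $\xi_r>0$, and $b$ is continuous and strictly increasing with $b(r)\ge r$. The \emph{core} of the ancestor at time $b(r)$ is $]G_r,G_r+\xi_r[$. When $r$ is an atom, the core is replaced at time $b(r)$ by the affine image of $O_r$. The image of the largest component becomes the new core, and the other components are \emph{children} of the ancestor. A child of length $x$ starts an independent copy of this construction, with space scaled by $x$ and with its clock running at speed $x^\alpha$.

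An individual $u$ thus has a generation $|u|$, a birth time $b_u$, and an open birth interval $I_u$ of length $x_u\le2^{-|u|}$. The set $U(t)$ is the union of the cores at time $t$ of the individuals born up to time $t$. This is the usual Poissonian construction followed by the usual time change \cite{Basdevant,Bertoin02}, with another labelling of the fragments. Indeed, the bound on $x_u$ shows that every fragment of positive length is a core.

Let $g_u$ be the increasing affine map from $]0,1[$ onto $I_u$. For $t\ge b_u$,
\begin{equation}\label{branch}
K(t)\cap\overline{I_u}=g_u\big(K_u(x_u^\alpha(t-b_u))\big),
\end{equation}
where $K_u$ is the copy of $K$ started by $u$. Let $\mathcal F_n$ be generated by the Poisson measures of the generations before $n$. Given $\mathcal F_n$, the processes $K_u$ with $|u|=n$ are independent copies of $K$.

Let $m_n(t)$ be the mean of $\sum_{|u|=n,\,b_u\le t}x_u^p$. The compensation formula gives $m_{n+1}(t)\le M_p\int_0^tm_n(t-r)\,dr$, so that
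\begin{equation}\label{moment}
\mce\sum_{u:\,b_u\le t}x_u^p\le e^{M_pt}.
\end{equation}
We shall also use the bound of Besicovitch and Taylor \cite{BT}: for $0<p\le1$,
\begin{equation}\label{gaps}
\sum_is_i=1\ \mbox{ and }\ \sum_is_i^p<\infty\quad\Longrightarrow\quad\dim([0,1]\setminus O)\le p.
\end{equation}
To see this, note that the intervals $J$ left after removing the $n$ largest components satisfy $\sum|J|^p\le\sum_{i>n}s_i^p$.

\subsection{Finite and infinite lines of descent}

\begin{defi}
Let $K^\infty(t)\subset K(t)$ be the set of points which belong to $I_u$ for infinitely many $u$ with $b_u\le t$. Let $\Delta(t)$ be the supremum of $\beta_-$, $\beta_+$ and the numbers $\dim([0,1]\setminus O)$, where $O$ runs over the dislocations undergone by all the individuals up to time $t$.
\end{defi}

Under (H2), we simply have $\Delta(t)=\max(\beta_-,\beta_+)$.

\begin{lem}\label{lines}
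Almost surely, for all $t>0$,
$$\dim K(t)=\max\big(\Delta(t),\dim K^\infty(t)\big)\quad\mbox{and}\quad \dim K^\infty(t)=\sup_{t'<t}\dim K^\infty(t').$$
\end{lem}

Proof. Take a point of $K(t)\setminus K^\infty(t)$ other than $0$ and $1$, and the last individual $u$ born up to time $t$ whose birth interval contains it. The point lies in the image of $[0,1]\setminus O$ for a dislocation $O$ of $u$, or in the closed range of an endpoint of the core of $u$, in both cases up to time $t$. These countably many sets are all contained in $K(t)$.

The subordinator $Y_r=\sum_{z\le r}\ell_-(O_z)$ has a Laplace exponent $\Phi$ such that
\begin{equation}\label{laplace}
\tfrac12\varphi_-(\eps)\le\Phi(1/\eps)\le\varphi_-(\eps).
\end{equation}
By Horowitz's theorem \cite{Horowitz}, the range of a nonzero subordinator over any $[0,r_0]$, $r_0>0$, has a.s. dimension $\liminf_{\lambda\to\infty}\log\Phi(\lambda)/\log\lambda$. So the range of $Y$ has dimension $\beta_-$, and this is also true if $Y=0$. The map $Y_r\mapsto G_r$ is bi-Lipschitz for $r\le r_0$, and taking the closure adds only countably many points. The right endpoint is treated in the same way, which proves the first identity.

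For the second, fix $d\ge0$. Let $T=\inf\{t:\dim K^\infty(t)>d\}$ and $A=\{T<\infty,\ \dim K^\infty(T)>d\}$. It suffices to show that $\mcp(A)=0$. Define $T_u$ and $A_u$ in the same way from the sets $K^\infty(t)\cap I_u$.

On $A$, countable stability of the dimension gives a child $u$ of the ancestor with $T=T_u$. Hence $T=b(r)+(\xi_{r-}s_i(O_r))^{-\alpha}T'_{r,i}$ for some atom $r$ and some $i\ge2$, where the $T'_{r,i}$ are independent copies of $T$ marking the atoms. For fixed $s$ and $T'$, the function $r\mapsto b(r)+(\xi_{r-}s)^{-\alpha}T'$ is predictable and strictly increasing. By the compensation formula, $\mcp(A,\,T=c)=0$ for every $c$. Conditioning on $\mathcal F_n$, we see that a.s. there are no distinct $u,v$ in the same generation for which $A_u$ and $A_v$ hold and $T_u=T_v$.

Now, on $A$, every $u$ with $\dim(K^\infty(T)\cap I_u)>d$ satisfies $A_u$ and $T_u=T$. So there is at most one such $u$ per generation. Then $K^\infty(T)$ is the union of at most one point and of countably many sets of dimension at most $d$, which contradicts the definition of $A$. $\Box$

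\section{Hausdorff dimension for an arbitrary dislocation measure}\label{sec3}

\subsection{The dimension formula}

We first define the cost of covering one generation, when a child of length $s$ can be covered at cost $s^df(s)$.

\begin{defi}
Let $0<d\le1$, $0<\tau\le1$, and let $f:\,]0,1]\to[0,\infty[$ be a Borel function. Set
$$H_\sigma(O,f)=\inf_{\mathcal G}\Big\{\sum_{I\in\mathcal G}|I|^df(|I|)+\sum_J|J|^d\Big\},$$
where $\mathcal G$ is a finite, possibly empty, family of components of $O$ contained in $S_\sigma$, and $J$ runs over the components of $S_\sigma\setminus\bigcup_{I\in\mathcal G}I$. Set also
$$B_\sigma(\tau,\eps)=\eps^d\big(1+\tau\varphi_\sigma(\eps)\big),$$
$$\Psi_\sigma(\tau,f)=\inf_{0<\eps\le1}\Big\{B_\sigma(\tau,\eps)+\tau\int_{\ell_\sigma>\eps}H_\sigma(O,f)\,\nu(dO)\Big\},\qquad\Psi=\Psi_-+\Psi_+.$$
For $n\ge1$ and $N\ge0$, define $W_{n,0}=1$ and
$$W_{n,N+1}(\tau)=1\wedge\Psi\Big(\tau,\ s\mapsto\tfrac1nW_{n+1,N}(\tau s^\alpha)\Big).$$
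Finally let $W_n=\inf_NW_{n,N}$ and $W=W_1$. We write $\Psi^d$ and $W^d$ to show the exponent, and we put, with $\sup\emptyset=0$,
$$D=\sup\{d\in\,]0,1]:W^d(1)>0\},$$
$$R(t)=\inf\Big\{d\in\,]0,1]:\sum_{u:\,b_u\le t'}x_u^d\,W^d(x_u^\alpha)<\infty\ \mbox{ for all }t'<t\Big\}.$$
\end{defi}

The function $W^d$ and the number $D$ depend only on $(\nu,\alpha)$. By (\ref{moment}), the last series converges a.s. for $d=1$.

\begin{theo}\label{main}
Let $\nu$ be any conservative dislocation measure and let $\alpha\ge0$.
\begin{itemize}
\item[(i)] Almost surely, for all $t>0$,
$$\dim K(t)=\max\big(\Delta(t),R(t)\big).$$
\item[(ii)] For each $t>0$, the essential supremum of $\dim K(t)$ is $D$. Moreover $\dim K(t)$ increases a.s. to $D$ as $t\to\infty$.
\item[(iii)] Suppose that (H2) holds, or that $\sum_is_i^p$ is $\nu$-essentially bounded for some $p\in\,]0,D[$. Then a.s. $\dim K(t)=D$ for all $t>0$.
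\end{itemize}
\end{theo}

Some condition is needed in (iii). If $\nu$ is the Dirac mass at the complement of the triadic Cantor set, the dimension is zero before the first dislocation and positive afterwards.

The theorem rests on a two-sided estimate. Let $\cont(A)$ be the infimum of $\sum_k|J_k|^d$ over all countable covers of $A$ by intervals. It vanishes if and only if the $d$-dimensional Hausdorff measure of $A$ does. For $0<\gamma<1$ and a finite measure $m$ of mass $|m|$, let $\mathcal E(m)=\iint|x-y|^{-\gamma}m(dx)m(dy)$. For a compact set $A$, let
$$\capa_\gamma(A)=\sup\{2|m|-\mathcal E(m):m\mbox{ carried by }A\}.$$
This is the Riesz capacity, and we use its standard properties \cite{Landkof}. The supremum is attained at an equilibrium measure, whose mass and energy both equal $\capa_\gamma(A)$. The capacity is homogeneous of degree $\gamma$ and continuous along decreasing sequences of compact sets. If it is positive, then $\dim A\ge\gamma$. Finally $c_0:=\capa_\gamma([0,1])$ belongs to $]0,1]$.

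\begin{prop}\label{key}
Let $0<\gamma<d\le1$ and $0<\theta\le1$. There is $c>0$ such that, for all $\tau\in\,]0,1]$,
$$\mce\,\cont(K(\tau/2))\le2W^d(\tau)\qquad\mbox{and}\qquad\mce\capa_\gamma(K(\theta\tau))\ge c\,W^d(\tau).$$
\end{prop}

We prove the two inequalities in the next two subsections, with the help of the following elementary facts.

\begin{lem}\label{elem}
\begin{itemize}
\item[(a)] $\Psi_\sigma$ is at most $1+M$, nondecreasing in $\tau$ and $f$, and nonincreasing in $d$. For $0<\theta\le1$, we have $H_\sigma(O,\theta f)\ge\theta H_\sigma(O,f)$, and both $\Psi_\sigma(\theta\tau,f)$ and $\Psi_\sigma(\tau,\theta f)$ are at least $\theta\Psi_\sigma(\tau,f)$.
\item[(b)] For $a>0$, $\Psi(\tau,f)\le\Psi(\tau,f\un_{]0,a]})+(M/a)\sup f$.
\item[(c)] If $f$ is nondecreasing, then $\Psi(\tau,f)\ge\tau h(\eps)\min(\eps,\eps^df(\eps))$ for $0<\eps\le1$.
\item[(d)] If $\int\ell_\sigma^d\,d\nu<\infty$, then $B_\sigma(\tau,\eps)\to0$ as $\eps\to0$, and hence $\Psi_\sigma(\tau,f)\le\tau\int H_\sigma(O,f)\,\nu(dO)$.
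\item[(e)] $W_{n,N}(\tau)$ is nondecreasing in $\tau$ and nonincreasing in $n$, $N$ and $d$. Moreover $W_n(\tau)=1\wedge\Psi(\tau,s\mapsto W_{n+1}(\tau s^\alpha)/n)$.
\end{itemize}
\end{lem}

Proof. Point (a) follows from the definition. For (b), the side $S_\sigma$ contains at most $\ell_\sigma/a$ components longer than $a$.

For (c), we have $H_\sigma(O,f)\ge\sum_{I\subset S_\sigma}\min(|I|,|I|^df(|I|))$, because $|J|^d\ge|J|$. Also $B_\sigma(\tau,\eps')\ge\tau\int_{\ell_\sigma\le\eps'}\ell_\sigma\,d\nu$ for every $\eps'$. Thus $\Psi(\tau,f)\ge\tau\int\sum_{i\ge2}\min(s_i,s_i^df(s_i))\,d\nu$.

Point (d) follows by dominated convergence from $\eps^d\min(1,\ell/\eps)\le\min(\eps^d,\ell^d)$. In (e), the monotonicity is proved by induction on $N$. We may then let $N\to\infty$ in the recursion, since infima commute with decreasing limits, $H_\sigma\le1$ and $\nu(\ell_\sigma>\eps)<\infty$. $\Box$

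\subsection{Upper bound for the content}

Let $w(t)=\mce\,\cont(K(t))$, which is nondecreasing and at most $1$. We claim that, for all $\eps_-,\eps_+\in\,]0,1]$ and $0<t\le1$,
\begin{equation}\label{upstep}
w(t)\le\sum_\sigma\Big(B_\sigma(t,\eps_\sigma)+\int_0^tdr\int_{\ell_\sigma>\eps_\sigma}H_\sigma\big(O,s\mapsto w(rs^\alpha)\big)\,\nu(dO)\Big).
\end{equation}
Consider the part of $[0,1]$ to the left of the core of the ancestor at time $t$, and write $\eps=\eps_-$. Only atoms $r\le t$ are involved, since $b(r)\ge r$. Remove the intervals $]G_{r-},G_r[$ for which $\ell_-(O_r)>\eps$. An interval of length $y$ is covered by at most $1+y/\eps$ intervals of length $\eps$. So what remains is covered by at most $1+\sum_{r\le t}\min(1,\ell_-(O_r)/\eps)$ of them, at a mean cost of at most $B_-(t,\eps)$.

A child of relative length $s$ created by the atom $r$ has length at most $s$, and its clock shows at most $(t-r)s^\alpha$ at time $t$. By (\ref{branch}) and subadditivity, the conditional mean of $\cont(K(t)\cap[G_{r-},G_r])$ given $\mathcal F_1$ is at most $H_-(O_r,s\mapsto w((t-r)s^\alpha))$. Summing over the removed intervals and adding the right side gives (\ref{upstep}).

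We now prove by induction on $N$ that
$$w(\theta\tau)\le(1-\theta)^{-n}W_{n,N}(\tau)\qquad\mbox{for all }n\ge1,\ 0<\theta<1,\ 0<\tau\le1.$$
This is clear for $N=0$. Assume it for $N$ and set $f(s)=W_{n+1,N}(\tau s^\alpha)/n$. For $0<z<\theta$ we have $w(z\tau s^\alpha)\le n(1-z)^{-n-1}f(s)$. The factor is at least $1$, so
$$H_\sigma\big(O,s\mapsto w(z\tau s^\alpha)\big)\le n(1-z)^{-n-1}H_\sigma(O,f).$$
Since $\int_0^\theta n(1-z)^{-n-1}dz\le(1-\theta)^{-n}$, inequality (\ref{upstep}) gives $w(\theta\tau)\le(1-\theta)^{-n}\Psi(\tau,f)$. Together with $w\le1$, this completes the induction. Taking $n=1$ and $\theta=1/2$ proves the first half of Proposition \ref{key}. $\Box$

\subsection{Lower bound for the capacity}

Fix $0<\gamma<d\le1$ and write $\capa=\capa_\gamma$. In the next three lemmas, constants depend only on $\nu,\alpha,\gamma,d$. We begin by gluing independent sets placed in intervals which may touch.

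\begin{lem}\label{glue}
Let $L_1,\dots,L_p$ be nondegenerate compact intervals with disjoint interiors. Let $A_i\subset L_i$ be independent random compact sets and let $0\le\mu_i\le\mce\capa(A_i)$. For every $\lambda\ge0$,
$$\mce\capa\Big(\bigcup_iA_i\Big)\ge(2\lambda-6\lambda^2)\sum_i\mu_i-3\lambda^2\sum_{i\ne j}\frac{\mu_i\mu_j}{\diam(L_i\cup L_j)^\gamma}.$$
\end{lem}

Proof. Let $m_i$ be the equilibrium measure of $A_i$ multiplied by $\mu_i/\mce\capa(A_i)$, with $0/0=0$. The masses $|m_i|$ are independent, and
$$\mce|m_i|=\mu_i,\qquad|m_i|\le|L_i|^\gamma,\qquad\mathcal E(m_i)\le|m_i|.$$
Give the intervals $Q=\,]z,z+y[$ the measure $dQ=\gamma(\gamma+1)y^{-\gamma-2}dz\,dy$. The intervals containing a compact set $F$ have total measure $(\diam F)^{-\gamma}$. In particular $\mathcal E(m)=\int m(Q)^2dQ$ for every $m$.

Let $m=\sum_im_i$. At most two of the $L_i$ meet $Q$ without being contained in it. Hence
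$$m(Q)^2\le3\Big(\sum_{L_i\subset Q}|m_i|\Big)^2+3\sum_im_i(Q)^2.$$
Integrating, we obtain
$$\mathcal E(m)\le3\sum_{i\ne j}|m_i||m_j|\diam(L_i\cup L_j)^{-\gamma}+6\sum_i|m_i|.$$
Insert this in $\capa(\bigcup A_i)\ge2\lambda|m|-\lambda^2\mathcal E(m)$ and take expectations. $\Box$

\medskip
Next we treat one side of a single dislocation.

\begin{lem}\label{side}
Fix $O$, $\sigma$ and $f$. For the components $I\subset S_\sigma$ of $O$, let $A_I\subset\overline I$ be independent random compact sets with $\mce\capa(A_I)\ge|I|^df(|I|)$. Then $A=(S_\sigma\setminus O)\cup\bigcup_IA_I$ satisfies $\mce\capa(A)\ge c_1H_\sigma(O,f)$, for a constant $c_1\in\,]0,c_0]$.
\end{lem}

Proof. We may assume $\ell_\sigma>0$. Keep $A_I$ for the $n$ largest components of the side, and fill in the rest of $S_\sigma$. The resulting compact sets decrease to $A$ as $n\to\infty$, so it suffices to treat one of them. The side is then divided into consecutive nondegenerate intervals $L_1,\dots,L_p$. Each is either filled or the closure of a kept component.

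We use the classical proof of Frostman's lemma on the line. Let $F(k)$ be the least cost of a partition of $\{1,\dots,k\}$ into blocks of consecutive indices, and let $F(0)=0$. A block costs the $d$-th power of its total length, but a block reduced to one kept component $I$ may be charged $|I|^df(|I|)$ instead. Then $F$ is nondecreasing. Also $F(p)\ge H_\sigma(O,f)$, by subadditivity of $x\mapsto x^d$.

Put $\mu_k=c_0(F(k)-F(k-1))$. Appending a block to an optimal partition shows that the $\mu$-mass of any block is at most $c_0$ times its cost. Thus $\mu_k$ is at most the mean capacity of the set placed in $L_k$. For given $i$ and $y$, the indices $j$ with $\diam(L_i\cup L_j)\le y$ form a block of length at most $2y$, so their mass is at most $(2y)^d$. Summing over dyadic $y$ and using $\gamma<d$, we get $\sum_j\mu_j\diam(L_i\cup L_j)^{-\gamma}\le C$. As $\sum_k\mu_k=c_0F(p)$, Lemma \ref{glue} with a small constant $\lambda$ gives the result. $\Box$

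\medskip
Let $K^{(N)}(t)$ be the complement in $[0,1]$ of the cores at time $t$ of the individuals of generation less than $N$. These compact sets increase with $t$, and they decrease to $K(t)$ as $N\to\infty$. Set $v_N(t)=\mce\capa(K^{(N)}(t))$, so that $v_0=c_0$.

\begin{lem}\label{lowstep}
There is $c_2\in\,]0,c_0]$ such that, for all $N\ge0$ and $t,t'>0$ with $t+t'\le1$,
$$v_{N+1}(t+t')\ge c_2\,\Psi\big(t,\ s\mapsto s^{\gamma-d}v_N(t's^\alpha)\big).$$
\end{lem}

Proof. Let $f(s)=s^{\gamma-d}v_N(t's^\alpha)$ and $t_0=t/(1+4M(1+\alpha))$. By Lemma \ref{elem}(a), and since the two sides play the same role, it suffices to bound $v_{N+1}(t+t')$ below by a constant times $\psi:=\Psi_-(t_0,f)$. We assume $\psi>0$ and drop the index $-$.

\emph{Good atoms.} Call an atom $r$ good if $r\le t_0$ and $\xi_{r-}\ge1-2Mt_0$. This implies $\xi_{r-}\ge1/2$. Since $\mce(1-\xi_r)\le Mr$, the condition on $\xi_{r-}$ has probability at least $1/2$ for each fixed $r\le t_0$. For a good atom, the inequalities $\xi_{r-}^\alpha b(r)\le r$ and $1-\xi^\alpha\le(1+\alpha)(1-\xi)$ give
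$$\xi_{r-}^\alpha\big(t+t'-b(r)\big)\ge t+t'-2M(1+\alpha)t_0-t_0\ge t'.$$
So the clock of a child of relative length $s$ shows at least $t's^\alpha$ at time $t+t'$.

Fix $\eta>0$ and let $K_\eta$ be the closed $\eta$-neighbourhood of $K^{(N+1)}(t+t')$. For a good atom with $\ell(O_r)>0$, let $L_r=[G_{r-},G_r]$. Put $A_r=L_r\cap K^{(N+1)}(t+t')$ if $\ell(O_r)>\eta$, and $A_r=L_r$ otherwise. Similarly put $H^*(O)=H(O,f)$ if $\ell>\eta$, and $H^*(O)=\ell^d$ otherwise. The sets $A_r$ lie in $K_\eta$ and are independent given $\mathcal F_1$. By Lemma \ref{side} and scaling,
\begin{equation}\label{atomcap}
\mce\big(\capa(A_r)\mid\mathcal F_1\big)\ge\tfrac12c_1H^*(O_r).
\end{equation}

\emph{Weights.} Since $H^*\ge H(\cdot,f)$, we have
\begin{equation}\label{cut}
\psi\le B(t_0,\eps)+t_0\int_{\ell>\eps}H^*d\nu\qquad(0<\eps\le1).
\end{equation}
It follows that $\psi\le t_0\int H^*d\nu$. Indeed, if this integral is finite, then $\int\ell^d\,d\nu<\infty$ and Lemma \ref{elem}(d) applies. We can therefore choose $\eps_*>0$ and $\kappa\in[0,1]$ such that
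$$q=H^*\big(\un_{\{\ell>\eps_*\}}+\kappa\un_{\{\ell=\eps_*\}}\big)\quad\mbox{satisfies}\quad t_0\int q\,d\nu=\psi/2.$$
Let $Q(\eps)=\int_{\ell\le\eps}q\,d\nu$. It vanishes for $\eps<\eps_*$, while $t_0Q(\eps)=\psi/2-t_0\int_{\ell>\eps}H^*d\nu$ for $\eps\ge\eps_*$. By (\ref{cut}),
\begin{equation}\label{Q}
t_0Q(\eps)\le\min\big(\psi,B(t_0,\eps)\big).
\end{equation}
Set $q_r=q(O_r)$ for good atoms and $q_r=0$ for the others. Only finitely many $q_r$ are nonzero, and the compensation formula gives $\mce\sum_rq_r\ge\psi/4$.

\emph{Energy.} For good atoms $r<r'$ we have $\diam(L_r\cup L_{r'})\ge\frac12\sum_{r\le z\le r'}\ell(O_z)$. If this diameter is at most $\eps/2$, then $\ell(O_r)$, $\ell(O_{r'})$ and $Y_{r'-}-Y_r$ are all at most $\eps$. By (\ref{laplace}), $\mcp(Y_z\le\eps)\le e^{1-z\varphi(\eps)/2}$. The Mecke formula for pairs of atoms and (\ref{Q}) now give
\begin{align*}
\mce\sum_{r<r'}q_rq_{r'}\un_{\{\diam(L_r\cup L_{r'})\le\eps/2\}}
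&\le t_0Q(\eps)^2\int_0^{t_0}\mcp(Y_z\le\eps)\,dz\\
&\le C\,\frac{(t_0Q(\eps))^2}{1+t_0\varphi(\eps)}\le C\psi\eps^d.
\end{align*}
Without the indicator, the mean is at most $\psi^2\le(1+M)\psi$. Summing over dyadic $\eps$, we get
$$\mce\sum_{r\ne r'}q_rq_{r'}\diam(L_r\cup L_{r'})^{-\gamma}\le C'\psi.$$
By (\ref{atomcap}), Lemma \ref{glue} applies given $\mathcal F_1$ with $\mu_r=c_1q_r/2$. Taking expectations and a small constant $\lambda$, we find $\mce\capa(K_\eta)\ge c\psi$, with $c>0$ independent of $\eta$. It remains to let $\eta\to0$. $\Box$

\medskip
We can now prove the second half of Proposition \ref{key}. The constant lost at each generation will be recovered from the factor $s^{\gamma-d}$, because only small children matter.

Fix $\tau$ and let $f_n(s)=W_{n+1}(\tau s^\alpha)/n$ and $a_n=2M/n$. By Lemma \ref{elem}(e), we have $W_n(\tau)\le\Psi(\tau,f_n)$ and $\sup f_n\le W_n(\tau)/n$. Lemma \ref{elem}(b) then gives
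\begin{equation}\label{small}
\Psi(\tau,f_n\un_{]0,a_n]})\ge\tfrac12W_n(\tau).
\end{equation}
Let $\delta=d-\gamma$. Choose $\theta_n$ proportional to $n^{-1-\delta/2}$ with $\sum_{n\ge1}\theta_n=\theta$, and put $t_n=\sum_{k\ge n}\theta_k$. There is $n_0$ such that $a_n^{-\delta}c_2\theta_{n+1}/2\ge1/n$ for $n\ge n_0$. Define $\rho_n=c_2\theta_n/2$ for $n\ge n_0$, and $\rho_n=c_2\theta_n\rho_{n+1}$ for $n<n_0$. We claim that
$$v_N(t_n\tau)\ge\rho_nW_n(\tau)\qquad\mbox{for all }N,\ n\mbox{ and }\tau.$$
This holds for $N=0$, as $\rho_n\le c_0$. If it holds for $N$, Lemmas \ref{lowstep} and \ref{elem}(a) give
$$v_{N+1}(t_n\tau)\ge c_2\theta_n\,\Psi\big(\tau,\ s\mapsto s^{-\delta}\rho_{n+1}W_{n+1}(\tau s^\alpha)\big).$$
For $n\ge n_0$, the function in the argument is at least $f_n\un_{]0,a_n]}$, and we use (\ref{small}). For $n<n_0$, it is at least $\rho_{n+1}f_n$, and we use Lemma \ref{elem}(a). In both cases the claim follows for $N+1$. Taking $n=1$ and letting $N\to\infty$ ends the proof of Proposition \ref{key}. $\Box$

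\subsection{Proof of Theorem \ref{main}}

(i) Fix $t>0$ and $d\in\,]0,1]$. Let $\Sigma=\sum_n\Sigma_n$, where
$$\Sigma_n=\sum_{|u|=n,\,b_u\le t}x_u^dW^d(x_u^\alpha).$$
We first show that a.s. $\dim K^\infty(t)\le d$ on $\{\Sigma<\infty\}$. Put
$$E_n=\bigcup_{|u|=n,\,b_u\le t}g_u\big(K_u(x_u^\alpha/2)\big).$$
Let $y\in K^\infty(t)$. The birth times along its line of descent increase to a limit $t_*\le t$, and $y\in K(t_*)$. These times eventually exceed $t_*-1/2$, so $y\in E_n$ for all large $n$ by (\ref{branch}). Proposition \ref{key} gives $\mce(\cont(E_n)\mid\mathcal F_n)\le2\Sigma_n$. Hence, for every $k$,
$$\mce\sum_n\cont(E_n)\un_{\{\Sigma_0+\dots+\Sigma_n\le k\}}\le2k.$$
On $\{\Sigma<\infty\}$ we thus have a.s. $\sum_n\cont(E_n)<\infty$, and so $\cont(K^\infty(t))=0$.

Next let $0<\gamma<d$, $0<\theta\le1$ and $A=\{\dim K(t+\theta)<\gamma\}$. We show that $\mcp(A,\,\Sigma=\infty)=0$. Put $Z_n=\sum_{|u|=n,\,b_u\le t}W^d(x_u^\alpha)$. As $\Sigma_n\le2^{-nd}Z_n$, we have $\sup_nZ_n=\infty$ on $\{\Sigma=\infty\}$. Capacities of subsets of $[0,1]$ are at most $1$. So by Proposition \ref{key}, given $\mathcal F_{|u|}$, the set $K_u(\theta x_u^\alpha)$ has positive capacity with probability at least $cW^d(x_u^\alpha)$. By independence, $\mcp(A\mid\mathcal F_n)\le e^{-cZ_n}$. Stopping at the first $n$ with $Z_n\ge k$ gives $\mcp(A,\,\Sigma=\infty)\le e^{-ck}$, and $k$ is arbitrary.

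Apply these two facts to all rational values of the parameters. By monotonicity, a.s. for all $t>0$,
$$\sup_{t'<t}\dim K^\infty(t')\le R(t)\le\dim K(t).$$
Lemma \ref{lines} now gives (i).

\medskip
(ii) If $D<d\le1$, then $W^d(1)=0$, so $\dim K(1/2)\le d$ a.s. by Proposition \ref{key}. By the Markov property, $K(t+1/2)$ is the union of $K(t)$ and of countably many affine copies of $K$, taken at times at most $1/2$. By induction, a.s. $\dim K(t)\le D$ for all $t$.

If $0<\gamma<D$, Proposition \ref{key} gives $\mcp(\dim K(t)\ge\gamma)>0$ for every $t>0$. Over its whole life the ancestor has infinitely many children, so a.s. one of them satisfies $\dim K_u(1)\ge\gamma$. Then $\dim K(t)\ge\gamma$ for $t$ large.

\medskip
(iii) By (i) and (ii), there is nothing to prove if $D=\max(\beta_-,\beta_+)$. Otherwise $D>0$, and under either assumption there are $p\in\,]0,D[$ and $C$ with $\sum_is_i^p\le C$, $\nu$-a.e. Fix $d$ with $\max(p,\beta_-,\beta_+)<d<D$. By (\ref{gaps}), $\Delta(t)<d$. Put
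$$w(t)=\mce\,\cont(K(t)),\qquad\pi(t)=\mcp\big(\cont(K(t))>0\big),\qquad m(t)=\int\pi(ts_2^\alpha)\,d\nu.$$
By (ii), $0<w(t)\le\pi(t)$ for $t>0$. It suffices to show that $\pi(t)=1$. For a child $u$ of the ancestor, write $t_u=x_u^\alpha(t-b_u)^+$.

We claim that $m(t)=\infty$ for all $t>0$. Suppose not. Then $tm(t)\le1/2$ for small $t$. For an atom $r\le t$, let $\pi_r=\pi(t_u)$, where $u$ is a largest child created by this atom. Then $\pi_r$ depends only on the atoms up to $r$, and $\pi_r\le\pi(ts_2(O_r)^\alpha)$. Bonferroni's inequality and the compensation formula give
$$\pi(t)\ge\mce\sum_r\pi_r-\mce\sum_{r<r'}\pi_r\pi_{r'}\ge(1-tm(t))\,\mce\sum_r\pi_r\ge\tfrac12\,\mce\sum_r\pi_r.$$
Separating the children of relative length greater than $a$ from the others, we obtain
$$\mce\sum_{|u|=1}x_u^d\,\pi(t_u)\le\Big(\frac{Mt}a+2Ca^{d-p}\Big)\pi(t).$$
Choose $a$ and then $t_1$ so that the right-hand side is at most $\pi(t)/2$ for $t\le t_1$. The part of $K(t)$ outside the birth intervals of the children has dimension at most $\Delta(t)<d$. Hence $w(t)\le\mce\sum_{|u|=1}x_u^d\,w(t_u)$. By induction $w\le2^{-n}\pi$ on $[0,t_1]$ for all $n$, which contradicts $w>0$. The claim is proved.

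Since $\pi\le1$, the claim implies that a.s. $\sum_{r\le r_0}\pi(ts_2(O_r)^\alpha)=\infty$ for all $r_0,t>0$. Given $t>0$, the largest child of every sufficiently early atom $r$ satisfies $t_u\ge2^{-\alpha-1}ts_2(O_r)^\alpha$. So $\sum_{|u|=1}\pi(t_u)=\infty$ a.s. The Borel--Cantelli lemma, applied given $\mathcal F_1$, yields $\pi(t)=1$. $\Box$

\begin{cor}\label{bounds}
Almost surely, for all $t>0$, we have $\max(\beta_-,\beta_+)\le\dim K(t)\le\bsup$. If $\alpha>0$, we also have
$$\Delta(t)\le\dim K(t)\le\max\Big(\Delta(t),\frac{\bsup^{\,2}}{\alpha+\bsup}\Big).$$
\end{cor}

Proof. Let $p\in\,]0,1]$ with $M_p<\infty$. By (\ref{gaps}) and the inequalities $\varphi_\sigma(\eps)\le\eps^{-p}\int\ell_\sigma^p\,d\nu\le M_p\eps^{-p}$, we have $\Delta(t)\le p$.

Let $d=p^2/(\alpha+p)\le p$ and take $\eps=\tau^{1/p}$ in the definition of $\Psi_\sigma$. As $H_\sigma\le\ell_\sigma^d\le\eps^{d-p}\ell_\sigma^p$ on $\{\ell_\sigma>\eps\}$, we get $W^d(\tau)\le2(1+2M_p)\tau^{d/p}$. Hence $x^dW^d(x^\alpha)\le Cx^p$, and $R(t)\le d$ by (\ref{moment}). We conclude by taking the infimum over $p$. $\Box$

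\section{Fragmentations with positive index}\label{sec4}

In this section $\alpha>0$.

\subsection{The role of the two sides}

\begin{theo}\label{iff}
Assume (H2). Then the almost sure dimension of $K(t)$, $t>0$, equals $\bsup$ if and only if $\max(\beta_-,\beta_+)=\bsup$.
\end{theo}

Proof. Here $\Delta(t)=\max(\beta_-,\beta_+)$, and $\bsup^{\,2}/(\alpha+\bsup)<\bsup$ unless $\bsup=0$. So the result follows from Corollary \ref{bounds}. $\Box$

\medskip
This contains Basdevant's theorem. Indeed, (H2) gives $h(\eps)\le k\sum_\sigma\nu(\ell_\sigma\ge\eps)$. With (H4), we get $h(\eps)\le C\varphi_\sigma(\eps)$ for small $\eps$ and one fixed side $\sigma$. Then (H3) gives $\beta_\sigma=\bsup=\beta$.

We now show that the condition can fail under (H2) and (H3). Let $0<\beta<1$ and let $\Lambda$ be a measure on $]0,1/2[$ whose density lies between two positive multiples of $x^{-1-\beta}$. Put $a_j=2^{-j!}$ for $j\ge1$. To $x\in\,]a_{j+1},a_j]$, associate the open set $]0,1[\,\setminus\{x\}$ if $j$ is odd, and $]0,1[\,\setminus\{1-x\}$ if $j$ is even. Let $\nu$ be the image of $\Lambda$ under this map.

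\begin{prop}
For this measure, $\binf=\bsup=\beta$, and a.s. $\dim K(t)\le\beta^2/(\alpha+\beta)$ for all $t>0$. Equality holds if $\alpha\ge\beta$.
\end{prop}

Proof. Clearly $h(\eps)$ is of order $\eps^{-\beta}$. If $\sigma$ is the side not used on $]a_{j+1},a_j]$, then $\varphi_\sigma(\eps)\le C(a_j^{-\beta}+a_{j+1}^{1-\beta}/\eps)$. Taking $\eps=a_{j+1}^{1-\beta}$ shows that $\beta_-=\beta_+=0$. The upper bound follows from Corollary \ref{bounds}.

Let $\alpha\ge\beta$ and $0<d<\beta^2/(\alpha+\beta)$. Put $\tau_j=a_j^\beta$ and $z_j=(a_{j+1}/a_j)^{\beta/\alpha}$. Then $\tau_jz_j^\alpha=\tau_{j+1}$, and $a_{j+1}<z_j\le a_j/2$ for large $j$. Now let $\sigma$ be the side used on $]a_{j+1},a_j]$, and let $f\le1$ be nondecreasing.

For $\eps\ge z_j$ we have $B_\sigma(\tau_j,\eps)\ge ca_j^d$. This is clear if $\eps\ge a_j/2$, and otherwise it follows from $\varphi_\sigma(\eps)\ge\Lambda([\eps,2\eps])$. For $\eps<z_j$, the integral in the definition of $\Psi_\sigma$ is at least $\Lambda([z_j,2z_j])z_j^df(z_j)$. Thus, for some $c\in\,]0,1]$ and all large $j$,
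$$\Psi(\tau_j,f)\ge c\min\big(a_j^d,\ \tau_jz_j^{d-\beta}f(z_j)\big).$$
We have $\tau_jz_j^{d-\beta}a_{j+1}^d=a_{j+1}^{-\eta+o(1)}$, where $\eta=(\beta-d)\beta/\alpha-d>0$. This exceeds $j/c$ for $j\ge j_0$, with $j_0$ large. Induction on $N$ gives $W_{n,N}(\tau_{j_0+n})\ge ca_{j_0+n}^d$ for all $n$. Hence $W^d(1)>0$, and Theorem \ref{main}(iii) applies. $\Box$

\medskip
For instance, take $\alpha=\beta=1/2$ and $\Lambda(dx)=(2\pi x^3(1-x)^3)^{-1/2}dx$. The ranked lengths then form the Aldous--Pitman fragmentation \cite{AP,Bertoin02}, and $\dim K(t)=1/4$. For the ordering derived from the Brownian excursion, the dimension is $1/2$ \cite{Basdevant}.

\subsection{An unbounded number of pieces}

\begin{theo}\label{range}
For every conservative dislocation measure,
$$1-\Big(\sqrt\alpha+\sqrt{1-\binf}\Big)^2\le D\le\bsup.$$
Conversely, let $0<\beta<1$ and let $d_0\in[0,\beta]$ satisfy $d_0\ge1-(\sqrt\alpha+\sqrt{1-\beta})^2$. There is a conservative dislocation measure fulfilling (H3) with index $-\beta$ and (H4), for which a.s. $\dim K(t)=d_0$ for all $t>0$.
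\end{theo}

Proof. The upper bound follows from Corollary \ref{bounds}. For the lower bound, it suffices to show that $W^d(1)>0$ whenever $0<\beta<\binf$ and
$$0<d<1-\big(\sqrt\alpha+\sqrt{1-\beta}\big)^2=\beta-\alpha-2\sqrt{\alpha(1-\beta)}.$$
Put $y=\sqrt{(1-\beta)/\alpha}$ and $\kappa=1+y$. The condition on $d$ says that
$$\eta:=\frac{y(\beta-d-\alpha\kappa)}{1-\beta}-1>0.$$
Define $\eps_n=\tau_n^{y/(1-\beta)}$ and $\tau_{n+1}=\tau_n\eps_n^\alpha=\tau_n^{1+1/y}$. If $\tau_1$ is small enough, then $h(\eps_n)\ge\eps_n^{-\beta}$ and $\tau_n^{-\eta}\ge n$ for all $n$. For a nondecreasing $f$ with $f(\eps_n)\ge\tau_{n+1}^\kappa/n$, Lemma \ref{elem}(c) gives
$$\Psi(\tau_n,f)\ge\min\Big(\tau_n\eps_n^{1-\beta},\ \tfrac1n\tau_n\eps_n^{d-\beta}\tau_{n+1}^\kappa\Big)=\tau_n^\kappa\min\big(1,\tau_n^{-\eta}/n\big)=\tau_n^\kappa.$$
By induction on $N$, $W_{n,N}(\tau_n)\ge\tau_n^\kappa$ for all $n$. Hence $W^d(1)>0$.

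For the converse, let $O^k$ be the division of $]0,1[$ into $k$ equal intervals, and take
$$\nu=\sum_{k\ge2}k^{\beta-2}\delta_{O^k}+\nu'.$$
Here $\nu'$ is the image of $d_0x^{-1-d_0}\un_{\{0<x<1/2\}}dx$ under $x\mapsto\,]0,1[\,\setminus\{x\}$. Then $h(\eps)\sim C\eps^{-\beta}$, which gives (H3). Hypothesis (H4) holds because $\nu(\ell_+\ge\eps)$ is a positive constant for $\eps\le1/2$. Also $\beta_-=d_0$. By Corollary \ref{bounds}, it only remains to show that $D\le d$ for $d_0<d<\beta$.

For such $d$, Lemma \ref{elem}(d) and (e) apply, and $\nu'$ contributes at most $C\tau W(\tau)$ to the resulting bound on $W(\tau)$. So, for small $\tau$,
\begin{equation}\label{boot}
W(\tau)\le2\tau\sum_{k\ge2}k^{\beta-2}\min\big(1,k^{1-d}W(\tau k^{-\alpha})\big).
\end{equation}
Let $\kappa\in[1,\infty]$ now be the supremum of the $\kappa'$ such that $W(\tau)=O(\tau^{\kappa'})$. Suppose that $d+\alpha\kappa\le\beta$. Let $0<\kappa'<\kappa$ and $0<\rho<(1-\beta)/(1-d-\alpha\kappa')$, so that $\rho<1$. Using $\min(1,z)\le z^\rho$ in (\ref{boot}), we get $W(\tau)=O(\tau^{1+\rho\kappa'})$. Therefore
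$$\kappa\ge1+\frac{\kappa(1-\beta)}{1-d-\alpha\kappa}.$$
With $y=\kappa-1>0$, this reads $\beta-d-\alpha\ge\alpha y+(1-\beta)/y$. The right-hand side is at least $2\sqrt{\alpha(1-\beta)}$, which contradicts $d>d_0$.

So $W(\tau)=O(\tau^{\kappa'})$ for some $\kappa'$ with $d+\alpha\kappa'>\beta$. By (\ref{boot}), the finite number $S=\sup_{\tau\le\tau_1}\tau^{-\kappa'}W(\tau)$ satisfies $S\le2\tau_1S\sum_kk^{\beta-1-d-\alpha\kappa'}$. Hence $S=0$ for small $\tau_1$. Then $\dim K(\tau_1/2)\le d$ a.s. by Proposition \ref{key}, and $D\le d$ by Theorem \ref{main}(ii). $\Box$

\section{The homogeneous case}\label{sec5}

When $\alpha=0$, the recursion involves only constant functions, and $D$ can be read from a single step. For a constant $\lambda>0$, put
$$\psi_d(\lambda)=\Psi^d(1,\lambda),\qquad\mathcal L(d)=\liminf_{\lambda\to0}\frac{\psi_d(\lambda)}{\lambda\log(1/\lambda)}.$$
The same scale $\lambda\log(1/\lambda)$ is critical for the explosion of Markov branching processes \cite{Harris}. Let $T_\infty$ be the infimum of the times at which $U(t)$ has infinitely many components. Note that $T_\infty=0$ a.s. if $\nu$ is infinite.

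\begin{theo}\label{homog}
Let $\alpha=0$. Almost surely, $K(t)$ is finite for $t<T_\infty$ and has dimension $D$ for all $t>T_\infty$. Moreover
$$\mathcal L(d)=\infty\ \mbox{ for }0<d<D,\qquad\mathcal L(d)=0\ \mbox{ for }D<d\le1.$$
\end{theo}

Proof. The sets $U(t)$ have full Lebesgue measure. So their number of components is nondecreasing, and $K(t)$ is finite as long as this number is. If it is infinite at a rational time $t$, then for $\theta>0$ the set $K(t+\theta)$ contains infinitely many independent affine copies of $K(\theta)$. The first assertion follows from Theorem \ref{main}(ii).

The second assertion follows from the definition of $D$ and the three implications below, in which $W_n$ stands for $W_n(1)$.

\emph{If $\mathcal L(d)<1$, then $W^d(1)=0$.} Put $A=\psi_d(\lambda)/\lambda$. By Lemma \ref{elem}(a), $\psi_d(z)\le\psi_d(\lambda)+Az$ for all $z\ge0$. Thus $W_n\le\psi_d(\lambda)+AW_{n+1}/n$, and iteration gives $W_1\le\psi_d(\lambda)e^A$. Along a sequence $\lambda\to0$ with $A\le\kappa\log(1/\lambda)$ and $\kappa<1$, this bound tends to $0$.

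\emph{If $\mathcal L(d)>e$, then $W^d(1)>0$.} Choose $\lambda_0<1$ such that $\psi_d(\lambda)\ge e\lambda\log(1/\lambda)$ for $\lambda\le\lambda_0$. The numbers $z_n=\lambda_0e^{-n}$ satisfy $\psi_d(z_{n+1}/n)\ge z_n$. By induction on $N$, $W_{n,N}(1)\ge z_n$.

\emph{If $\mathcal L(d)>0$, then $\mathcal L(\gamma)=\infty$ for $0<\gamma<d$.} Let $\delta=d-\gamma$ and $a>0$. By Lemma \ref{elem}(b),
$$\psi_\gamma(\lambda)\ge\Psi^d\big(1,a^{-\delta}\lambda\un_{]0,a]}\big)\ge\psi_d(a^{-\delta}\lambda)-Ma^{-1-\delta}\lambda.$$
Hence $\mathcal L(\gamma)\ge a^{-\delta}\mathcal L(d)$, and we let $a\to0$. $\Box$

\begin{cor}
Let $\alpha=0$. Then $\binf\le D\le\bsup$; in particular, (H3) alone implies $D=\beta$. Furthermore, if a sequence $\eps_j\downarrow0$ satisfies
$$\frac{\log(1+h(\eps_j))}{\log(1/\eps_j)}\to\bsup\qquad\mbox{and}\qquad\limsup_j\frac{\log\log(1/\eps_{j+1})}{\log(1/\eps_j)}\le\kappa,$$
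then $D\ge\bsup-\kappa$.
\end{cor}

Proof. The upper bound follows from Corollary \ref{bounds}. Lemma \ref{elem}(c) gives $\psi_d(\lambda)\ge\lambda\eps^dh(\eps)$ for $\lambda\le\eps$. Taking $\eps=\lambda$ shows that $\mathcal L(d)=\infty$ for $d<\binf$. Taking $\eps=\eps_j$ for $\eps_{j+1}<\lambda\le\eps_j$ shows the same for $d<\bsup-\kappa$. $\Box$

\medskip
The last bound is sharp, as the following example shows. Let $0<\kappa<\beta<1$ and $\eps_{j+1}=\exp(-\eps_j^{-\kappa})$, with $\eps_1$ small. Let $\nu$ give mass $\eps_j^{-\beta}$ to $]0,1[\,\setminus\{\eps_j\}$. Then $\binf=0$ and $\bsup=\beta$, and the corollary gives $D\ge\beta-\kappa$.

For $\beta-\kappa<d<\beta$, take $\eps=\eps_{j+1}^{1-\beta}$ in the definition of $\Psi_-$, and take $\lambda=(\eps/\eps_j)^d$. We have $\Psi_+=0$ and $\varphi_-(\eps)\le C\eps_j^{-\beta}$, so $\psi_d(\lambda)\le C'\lambda\eps_j^{d-\beta}$. Since $\log(1/\lambda)\ge c\,\eps_j^{-\kappa}$, we get $\mathcal L(d)=0$. Thus a.s. $\dim K(t)=\beta-\kappa$ for all $t>0$, a value strictly between $\binf$ and $\bsup$.

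\begin{thebibliography}{99}

\bibitem{AP}
D.~Aldous and J.~Pitman.
\newblock The standard additive coalescent.
\newblock {\em Ann. Probab.}, 26:1703--1726, 1998.

\bibitem{Basdevant}
A.-L. Basdevant.
\newblock Fragmentation of compositions and intervals.
\newblock arXiv:math/0511388, 2005. We refer to this version. A revised version appeared as: Fragmentation of ordered partitions and intervals, {\em Electron. J. Probab.}, 11:394--417, 2006.

\bibitem{Berestycki}
J.~Berestycki.
\newblock Multifractal spectra of fragmentation processes.
\newblock {\em J. Statist. Phys.}, 113:411--430, 2003.

\bibitem{Bertoin02}
J.~Bertoin.
\newblock Self-similar fragmentations.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 38:319--340, 2002.

\bibitem{Bertoin04}
J.~Bertoin.
\newblock On small masses in self-similar fragmentations.
\newblock {\em Stochastic Process. Appl.}, 109:13--22, 2004.

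\bibitem{Bertoin17}
J.~Bertoin.
\newblock Markovian growth-fragmentation processes.
\newblock {\em Bernoulli}, 23:1082--1101, 2017.

\bibitem{BT}
A.~S. Besicovitch and S.~J. Taylor.
\newblock On the complementary intervals of a linear closed set of zero Lebesgue measure.
\newblock {\em J. London Math. Soc.}, 29:449--459, 1954.

\bibitem{Durand}
A.~Durand.
\newblock Random fractals and tree-indexed Markov chains.
\newblock {\em Rev. Mat. Iberoam.}, 25:1089--1126, 2009.

\bibitem{Falconer}
K.~J. Falconer.
\newblock Random fractals.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 100:559--582, 1986.

\bibitem{Harris}
T.~E. Harris.
\newblock {\em The theory of branching processes}.
\newblock Springer, Berlin, 1963.

\bibitem{Horowitz}
J.~Horowitz.
\newblock The Hausdorff dimension of the sample path of a subordinator.
\newblock {\em Israel J. Math.}, 6:176--182, 1968.

\bibitem{Krell}
N.~Krell.
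\newblock Multifractal spectra and precise rates of decay in homogeneous fragmentations.
\newblock {\em Stochastic Process. Appl.}, 118:897--916, 2008.

\bibitem{Landkof}
N.~S. Landkof.
\newblock {\em Foundations of modern potential theory}.
\newblock Springer, Berlin, 1972.

\bibitem{Lyons}
R.~Lyons.
\newblock Random walks, capacity and percolation on trees.
\newblock {\em Ann. Probab.}, 20:2043--2088, 1992.

\end{thebibliography}

\end{document}
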